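\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathsf Q}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Besov regularity of continuous martingales]{A criterion for Besov regularity of continuous martingales in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyt\"onen and Veraar proved that a Brownian motion in a Banach space has paths in the Besov--Orlicz space $B^{1/2}_{\Phi_2,\infty}$, and they estimated the expected norm. We give a necessary and sufficient condition for a continuous local martingale to have this regularity, with two-sided moment estimates. The result covers all continuous local martingales in UMD spaces, stochastic integrals in $2$-smooth spaces, and Gaussian martingales in arbitrary separable Banach spaces. It solves a problem of Ondrej\'at and Veraar. The main tool is a concentration inequality, which also gives the optimal order $\sqrt q$ of the Burkholder--Davis--Gundy constant for continuous martingales in UMD spaces.
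\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a Brownian motion on $[0,1]$ with values in a real Banach space $X$, and let $\Phi_\beta(x)=e^{|x|^\beta}-1$. For $X=\R$, Ciesielski \cite{Cie} showed that almost every path lies in $B^{1/2}_{\Phi_2,\infty}$, and Roynette \cite{Roy} determined the Besov spaces which contain the paths. Hyt\"onen and Veraar \cite[Theorems 4.1 and 6.1]{HV} obtained the Besov--Orlicz regularity for every $X$, together with the estimates
\begin{equation}\label{eq:HV}
\E\|W\|_{B^{1/2}_{\Phi_2,\infty}}\eqsim\E\|W(1)\|,\qquad
\E\|W\|_{B^{1/2}_{p,\infty}}\eqsim(\E\|W(1)\|^p)^{1/p}.
\end{equation}

For real Brownian motion, smaller path spaces were later found by Kempka, Schneider and Vyb\'iral \cite{KSV}, and Mies \cite{Mies} computed the exact asymptotic Orlicz modulus, also in Banach spaces. Our question is which martingales share the regularity in \eqref{eq:HV}. Inequalities of Burkholder--Davis--Gundy type for Besov norms in finite dimensions can be found in \cite{FS}. Ondrej\'at, \v Simon and Kupsa \cite{OSK} proved that real continuous local martingales with Lipschitz quadratic variation have paths in $B^{1/2}_{\Phi_2,\infty}$. Ondrej\'at and Veraar \cite{OV} proved the same for $\int f\,dW_H$ when $X$ is $2$-smooth and $f\in L^\infty(0,1;\gamma(H,X))$. They posed the problem of extending their results to UMD spaces, and in particular to continuous local martingales with a suitable quadratic variation. We solve this problem, and we replace the sufficient conditions by a characterization.

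\medskip

Let $M$ be a continuous local martingale in a UMD space. For an interval $I$, consider the Gaussian vector whose covariance is the covariation of $M$ over $I$. Let $\Gamma(I)$ be its $L^2$-norm and $\Sigma(I)$ its weak variance, and let $\sigma$ be the least function with $\Sigma(I)^2\le\int_I\sigma^2$ for all $I$. In Sections \ref{sec:paths} and \ref{sec:moment} we prove
\begin{equation}\label{eq:main}
\E\|M\|_{B^{1/2}_{\Phi_2,\infty}}\eqsim_X
\E\|\sigma\|_{L^\infty(0,1)}
+\E\sup_{n\ge0}\Big\|\sum_{I\in\D_n}\frac{\Gamma(I)}{|I|^{1/2}}\one_I\Big\|_{L^{\Phi_2}(0,1)},
\end{equation}
where $\D_n$ is the $n$-th dyadic partition. Moreover, up to a null set, the path lies in $B^{1/2}_{\Phi_2,\infty}$ exactly when both random variables on the right are finite. There are corresponding results for all moments, for every $\Phi_\beta$, and for $B^{1/2}_{p,\infty}$ with $p>2$. If the covariation is deterministic, no assumption on $X$ is needed, so \eqref{eq:HV} is a special case. For stochastic integrals in $2$-smooth spaces the criterion reads
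\begin{equation}\label{eq:smooth}
\int f\,dW_H\in B^{1/2}_{\Phi_2,\infty}\iff
\|f\|_{\mathcal L(H,X)}\in L^\infty\ \text{ and }\ \|f\|_{\gamma(H,X)}\in L^{\Phi_2}.
\end{equation}
This improves \cite{OV} already in Hilbert spaces.

The argument in \cite{OV} rests on Seidler's Burkholder inequality \cite{Sei} for $2$-smooth spaces, whose constant has order $\sqrt q$. In Section \ref{sec:conc} we show that, in a UMD space and for all $q\in[1,\infty)$,
\begin{equation}\label{eq:conc}
\Big\|\Big(\sup_t\|M(t)\|-\kappa\,\Gamma([0,1])\Big)_+\Big\|_{L^q(\Omega)}
\le2\sqrt q\,\|\Sigma([0,1])\|_{L^q(\Omega)},
\end{equation}
where $\kappa$ depends only on $X$. We deduce this from the first moment inequality of Yaroslavtsev \cite{Yar}, applied under equivalent probability measures. The use of Girsanov's theorem and entropy to prove concentration comes from the theory of transportation inequalities \cite{FU,DGW}; see \cite{RS} for a different passage from mean bounds to tail bounds for martingales. The second moment argument in Section \ref{sec:paths} is adapted from \cite{HV,OV}.

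Section \ref{sec:limits} shows where the results stop. The criterion for $B^{1/2}_{p,\infty}$, which holds for all $1<p<\infty$ with $p\ne2$, fails for $p=2$. For $\alpha<1/2$, membership of $B^\alpha_{\Phi_2,\infty}$ is not determined by the covariation. Finally, \eqref{eq:main} fails for general martingales in $c_0$. For $p=1$ we prove only that our condition is sufficient.

We write $a\lesssim b$ for $a\le Cb$, and $a\eqsim b$ if also $b\lesssim a$. The dependence of $C$ is indicated by subscripts or in the text. For a random variable, $\|\cdot\|_q$ is the norm of $L^q(\Omega)$.

\section{Preliminaries}

Throughout, $X$ is a separable real Banach space and $0<\alpha\le1/2$.

\subsection{Besov spaces}
For $f:[0,1]\to X$ and $1\le p<\infty$ put $\Delta_hf=f(\cdot+h)-f$ and
\[
\|f\|_{\alpha,p}=\sup_{0<h<1}h^{-\alpha}\|\Delta_hf\|_{L^p(0,1-h;X)},\qquad
\|f\|_{B^\alpha_{p,\infty}}=\|f\|_{L^p(0,1;X)}+\|f\|_{\alpha,p}.
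\]
Let $\D_n$ consist of the closed dyadic subintervals of $[0,1]$ of length $2^{-n}$, and let $\D=\bigcup_{n\ge0}\D_n$. For $F:\D\to[0,\infty]$ put
\[
|F|_{\alpha,p}=\sup_{n\ge0}\Big(\sum_{I\in\D_n}|I|^{1-\alpha p}F(I)^p\Big)^{1/p}.
\]
These expressions are nondecreasing in $p$.

The letter $E$ stands for an exponent $p_0\in[1,\infty)$ or for a function $\Phi_\beta$, $0<\beta<\infty$. In the first case let $\PP=\{p_0\}$ and $w=1$. In the second let $\PP=\{4,8,16,\dots\}$ and $w(p)=p^{-1/\beta}$. We set
\[
\|f\|_{B^\alpha_{E,\infty}}=\sup_{p\in\PP}w(p)\|f\|_{B^\alpha_{p,\infty}},\qquad
|F|_{\alpha,E}=\sup_{p\in\PP}w(p)|F|_{\alpha,p}.
\]
By monotonicity in $p$, for $E=\Phi_\beta$ this norm is equivalent to the Besov--Orlicz norm of \cite[Section 2.3]{HV}. For $I=[s,t]$ we write $f^*(I)=\sup_{u\in I}\|f(u)-f(s)\|$.

\begin{lemma}\label{lem:dyadic}
Let $f$ be continuous with $f(0)=0$. Then $\|f\|_{B^\alpha_{p,\infty}}\le6|f^*|_{\alpha,p}$. If $p>2$, then
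\[
|f^*|_{1/2,p}\le4(1-2^{1/p-1/2})^{-1}\|f\|_{1/2,p}.
\]
\end{lemma}

\begin{proof}
If $2^{-n-1}<h\le2^{-n}$ and $t\in I\in\D_n$, then $\|\Delta_hf(t)\|\le2f^*(I)+f^*(I')$, where $I'$ is the right neighbour of $I$, if there is one. Together with $\|f\|_{L^p}\le f^*([0,1])$, this gives the first bound.

Let $f_k$ be the conditional expectation of $f$ given $\D_k$, and let $d_k=f_{k+1}-f_k$. By Jensen's inequality,
\[
\|d_k\|_{L^p}^p\le\|f-f_k\|_{L^p}^p\le2^{k+1}\int_0^{2^{-k}}\|\Delta_hf\|_{L^p}^p\,dh
\le2^{1-kp/2}\|f\|_{1/2,p}^p.
\]
For $I\in\D_n$ we have
\[
f^*(I)\le2\sum_{k\ge n}\|d_k\|_{L^\infty(I)}\le2\sum_{k\ge n}2^{(k+1)/p}\|d_k\|_{L^p(I)}.
\]
Take the $\ell^p(\D_n)$-norm and sum the geometric series.
\end{proof}

\subsection{Martingales and their covariations}
Let $(\F_t)_{t\in[0,1]}$ be a filtration on $(\Omega,\F_1,\P)$ satisfying the usual conditions. Fix a countable $\mathbb Q$-linear subspace $X_0^*\subset X^*$ whose elements $x_1^*,x_2^*,\dots$ of norm at most one form a norming sequence. If $X$ is reflexive, we take $X_0^*$ dense.

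Let $M$ be an $X$-valued continuous local martingale with $M(0)=0$, and let $M_k=\langle M,x_k^*\rangle$. We write $[M_k,M_l](I)$ for the increment of the covariation over $I$. For fixed $\omega$, let $(g_k)$ be a centered Gaussian sequence with this covariance, defined on an auxiliary space with expectation $\E'$. Put
\[
\Sigma(I)=\sup_k\,[M_k](I)^{1/2},\qquad
\Gamma(I)=\big(\E'\sup_k|g_k|^2\big)^{1/2}.
\]
We call $M$ \emph{admissible} in each of the following cases.
\begin{itemize}
\item[(G)] $X$ is arbitrary and the covariations $[M_k,M_l]$ are deterministic.
\item[(U)] $X$ is a UMD space.
\item[(S)] $X$ is $2$-smooth and $M=\int f\,dW_H$. Here $W_H$ is a cylindrical Brownian motion on a separable Hilbert space $H$, and $f$ is progressively measurable with paths in $L^2(0,1;\gamma(H,X))$. In this case we redefine $\Gamma(I)=(\int_I\|f\|_{\gamma(H,X)}^2\,dt)^{1/2}$.
\end{itemize}
In all cases $\Sigma\le\Gamma$, both increase with $I$, and $\Gamma([0,1])<\infty$ a.s. There is a constant $\kappa$, depending only on $X$, such that
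\begin{align}
\E M^*(I)&\le\kappa\,\E\Gamma(I)&&\text{in cases (G), (U), (S)},\label{eq:up}\\
\E\Gamma(I)&\le\kappa\,\E M^*(I)&&\text{in cases (G), (U)}.\label{eq:low}
\end{align}
In case (G), $M$ is Gaussian. The inequalities follow from Doob's inequality and the equivalence of Gaussian moments \cite[Corollary 3.2]{LT}, and $\kappa$ is universal. In case (U), \cite[Theorem 1.1]{Yar} states that
\begin{equation}\label{eq:Yar}
\E M^*(I)^q\eqsim_{q,X}\E\Gamma(I)^q,\qquad1\le q<\infty.
\end{equation}
For case (S) see \cite{Sei} or \cite[(3.1)]{OV}.

If every $[M_k]$ is absolutely continuous, let $\sigma^2=\sup_kd[M_k]/dt$. Otherwise let $\sigma\equiv\infty$. Then
\begin{equation}\label{eq:sigma}
|\Sigma|_{1/2,p}=\|\sigma\|_{L^p(0,1)},\qquad2<p<\infty.
\end{equation}
Indeed, ``$\le$'' is Jensen's inequality. If the left side is finite, then the dyadic averages of each measure $d[M_k]$ are bounded in $L^{p/2}$. Hence $[M_k]$ has a density, to which the averages converge a.e., and Fatou's lemma gives ``$\ge$''. In case (S) we have $\sigma=\|f\|_{\mathcal L(H,X)}$ and, in the same way, $|\Gamma|_{1/2,p}=\|f\|_{L^p(0,1;\gamma(H,X))}$.

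We will often localize as follows. Let $U(M)$ be a quantity formed from values of $\Gamma$ and $\Sigma$ by positive linear combinations, positive powers and suprema. Let $M^t$ denote $M$ stopped at $t$. The process $t\mapsto U(M^t)$ is adapted, nondecreasing and left-continuous. For $\tau=\inf\{t:U(M^t)>\lambda\}\wedge1$ we therefore have
\[
U(M^\tau)\le U(M)\wedge\lambda,\qquad M^\tau=M\ \text{ on }\{U(M)\le\lambda\}.
\]
The martingale $M^\tau$ is admissible; in case (G) this is because $\tau$ is deterministic. We call this \emph{stopping $U$ at level $\lambda$}.

\subsection{Change of measure}
By a \emph{density} we mean a positive random variable $Z$ such that $Z$ and $1/Z$ are bounded. We associate with it
\[
d\Q=\frac{Z}{\E Z}\,d\P,\qquad Z_t=\E(Z|\F_t),\qquad L=\int\frac{dZ^c_t}{Z_{t-}},
\]
where $Z^c$ is the continuous martingale part of the c\`adl\`ag martingale $(Z_t)$. Multiplying $Z$ by a constant changes neither $\Q$ nor $L$. By Girsanov's theorem \cite[Theorem III.3.11]{JS}, if $N$ is a real continuous local martingale, then $N-[N,L]$ is a $\Q$-local martingale, and covariations are preserved.

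\begin{lemma}\label{lem:girsanov}
Let $M$ be admissible and let $Z$ be a density. There is a process $\wt M$ with $\wt M_k=M_k-[M_k,L]$ for all $k$, which is admissible under $\Q$, belongs to the same case as $M$, and has the same $\Gamma$ and $\Sigma$.
\end{lemma}

\begin{proof}
In case (G), L\'evy's characterization shows that $(M_k-[M_k,L])_k$ has under $\Q$ the law which $(M_k)_k$ has under $\P$. So it is the coordinate sequence of a continuous $X$-valued process.

In case (U), the map $x^*\mapsto[\langle M,x^*\rangle,L](I)$ is a.s.\ $\mathbb Q$-linear on $X_0^*$. By the Kunita--Watanabe inequality its norm is at most $\Sigma([0,1])[L](I)^{1/2}$. As $X$ is reflexive, these maps are the increments of a continuous adapted $X$-valued process, which we subtract from $M$.

In case (S), take $\wt M=\int f\,d\wt W_H$, where $\wt W_Hh=W_Hh-[W_Hh,L]$ for $h\in H$.
\end{proof}

\section{Concentration estimates for continuous martingales}\label{sec:conc}

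For admissible $M$ we measure the failure of \eqref{eq:up} and \eqref{eq:low} along a single path by
\[
\xi(I)=\big(M^*(I)-\kappa\Gamma(I)\big)_+,\qquad
\eta(I)=\big(\kappa^{-1}\Gamma(I)-M^*(I)\big)_+.
\]
Statements about $\eta$ always refer to cases (G) and (U).

\begin{theorem}\label{thm:conc}
Let $M$ be admissible, $I=[s,t]$ and $1\le q<\infty$. Then
\[
\E(\xi(I)^q|\F_s)\le(2\sqrt q)^q\,\E(\Sigma(I)^q|\F_s),
\]
and the same holds for $\eta(I)$.
\end{theorem}

The proof rests on the following lemma, which we will use again in Section \ref{sec:moment}.

\begin{lemma}\label{lem:entropy}
Let $(S_t)_{t\in[0,1]}$ be nonnegative, bounded, adapted, nondecreasing and left-continuous. For a density $Z$ put $V(I)=\int_IS_t\,d[L]_t$ and $V=V([0,1])$.
\begin{enumerate}
\item If $N$ is a real continuous local martingale with $[N]_t\le S_t^2$ for all $t$, then $\int_I|d[N,L]|\le(2S_1V(I))^{1/2}$ for every interval $I$.
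\item If $A\in L^1(\Omega)$ satisfies $\E_\Q A\le\E_\Q(2S_1V)^{1/2}$ for every density $Z$, then $\|A_+\|_q\le2\sqrt q\,\|S_1\|_q$ for all $1\le q<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the Kunita--Watanabe inequality and
\[
\int_0^1S_t^{-1}\,d[N]_t\le\int_0^1[N]_t^{-1/2}\,d[N]_t=2[N]_1^{1/2}\le2S_1.
\]

For (2) we may assume $q>1$, since $q=1$ is a limiting case. If $S_1=0$ a.s., then $\E ZA\le0$ for all densities, and so $A\le0$. Otherwise we normalize $\|S_1\|_q=1$. Let $Z$ be a density with $\|Z\|_{q'}=1$.

For $a>0$ put $\tau_a=\inf\{t:S_t>a\}\wedge1$. By left-continuity, the event $\Omega_a=\{S_1>a\}$ equals $\{\tau_a<1\}$, so it belongs to $\F_{\tau_a}$. Also,
\[
V=\int_0^\infty\one_{\Omega_a}\big([L]_1-[L]_{\tau_a}\big)\,da.
\]
Let $c=a^{q-1}$ and $\varphi(z)=z\log(z/c)-z+c$. Then $\varphi''(z)=1/z$ and $0\le\varphi(z)\le z\log_+(z/c)+c$. In It\^o's formula for $\varphi(Z_t)$ the stochastic integral is a martingale, and the jump terms are nonnegative by convexity. Since $d[Z^c]=Z_-^2\,d[L]$, we obtain
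\begin{align*}
\tfrac12\,\E\Big[\one_{\Omega_a}Z\big([L]_1-[L]_{\tau_a}\big)\Big]
&=\tfrac12\,\E\Big[\one_{\Omega_a}\int_{\tau_a}^1Z_{t-}\,d[L]_t\Big]\\
&\le\E\Big[\one_{\Omega_a}\big(\varphi(Z)-\varphi(Z_{\tau_a})\big)\Big]\\
&\le\E\big[Z\log_+(Z/a^{q-1})\big]+a^{q-1}\P(S_1>a).
\end{align*}
We integrate over $a$, using $\int_0^\infty\log_+(z/a^{q-1})\,da=(q-1)z^{1/(q-1)}$. This gives
\[
\tfrac12\,\E ZV\le(q-1)\E Z^{q'}+\tfrac1q\E S_1^q\le q.
\]
By the hypothesis and the Cauchy--Schwarz and H\"older inequalities,
\[
\E ZA\le(2\,\E ZS_1)^{1/2}(\E ZV)^{1/2}\le2\sqrt q.
\]
By homogeneity and approximation, $\E ZA\le2\sqrt q\,\|Z\|_{q'}$ for all bounded $Z\ge0$. Take $Z=(A_+\wedge n)^{q-1}$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
For $B\in\F_s$ with $\P(B)>0$, the process $(M(u)-M(s))_{u\in I}$ is admissible under $\P(\cdot|B)$. It is therefore enough to treat $I=[0,1]$ without conditioning. By stopping $\Gamma(I)$ at level $\lambda$ and letting $\lambda\to\infty$, we may assume that $\Gamma(I)$ is bounded. Then $M^*(I)$ is integrable by \eqref{eq:up}.

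Put $S_t=\Sigma([0,t])$. Given a density $Z$, let $\wt M$ be as in Lemma \ref{lem:girsanov}. By Lemma \ref{lem:entropy}(1),
\[
|M^*(I)-\wt M^*(I)|\le\sup_k\int_0^1|d[M_k,L]|\le(2S_1V)^{1/2}.
\]
Applying \eqref{eq:up} to $\wt M$ under $\Q$, we find
\[
\E_\Q\big(M^*(I)-\kappa\Gamma(I)\big)\le\E_\Q(2S_1V)^{1/2}.
\]
Lemma \ref{lem:entropy}(2) now gives the estimate for $\xi$. For $\eta$, use \eqref{eq:low} in the same way.
\end{proof}

\begin{remark}
In particular,
\[
\|M^*(I)\|_q\le\kappa\|\Gamma(I)\|_q+2\sqrt q\,\|\Sigma(I)\|_q\le(\kappa+2\sqrt q)\|\Gamma(I)\|_q.
\]
The factor $2$ is optimal as $q\to\infty$, already for $X=\R$; see \cite{Dav,CK}. In case (U), the middle expression is at most $C_X(\E\E'\sup_k|g_k|^q)^{1/q}$. Thus continuous martingales satisfy the upper decoupling inequality with a constant independent of $q$. The corresponding question for discrete tangent sequences, which we do not address, was raised in \cite{CV}.
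\end{remark}

\section{Besov regularity of martingale paths}\label{sec:paths}

For $E=\Phi_\beta$ or $E=p\in(2,\infty)$, define
\[
\Lambda_E=|\Gamma|_{1/2,E}+\sup_{p\in\PP}w(p)\sqrt p\,\|\sigma\|_{L^p(0,1)}.
\]
Thus $\Lambda_p=|\Gamma|_{1/2,p}+\sqrt p\,\|\sigma\|_{L^p}$ and $\Lambda_{\Phi_2}=|\Gamma|_{1/2,\Phi_2}+\|\sigma\|_{L^\infty}$.

\begin{theorem}\label{thm:paths}
Let $M$ be admissible. The following equivalences hold almost surely.
\begin{enumerate}
\item For $E=\Phi_\beta$ and for $E=p\in(2,\infty)$,
\[
M\in B^{1/2}_{E,\infty}(0,1;X)\iff\Lambda_E<\infty.
\]
\item For $1<p<\infty$ with $p\ne2$,
\[
M\in B^{1/2}_{p,\infty}(0,1;X)\iff|\Gamma|_{1/2,p}<\infty.
\]
\end{enumerate}
The implication ``$\Leftarrow$'' in \textup{(2)} also holds for $p=1$.
\end{theorem}

In case (S), part (1) with $E=\Phi_2$ is \eqref{eq:smooth}. For instance, let $X=H=\ell^2$ and let $f(t)$ be the projection onto the first $\lceil\log(1/t)\rceil$ coordinates. The integral has paths in $B^{1/2}_{\Phi_2,\infty}$, although $\|f\|_{\gamma(H,X)}$ is unbounded.

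For the proof we need three lemmas. The first controls the errors $\xi$ and $\eta$ at all scales at once. For arbitrary $E$ and $\alpha$, put
\[
\rho_{\alpha,p}=|\Sigma|_{\alpha,p}+\Big(\sum_{I\in\D}|I|^{2-2\alpha p}\Sigma(I)^{2p}\Big)^{1/(2p)},\qquad
R_{\alpha,E}=\sup_{p\in\PP}w(p)\sqrt p\,\rho_{\alpha,p}.
\]

\begin{lemma}\label{lem:sup}
We have $|\xi|_{\alpha,E}<\infty$ a.s.\ on $\{R_{\alpha,E}<\infty\}$, and
\[
\E|\xi|_{\alpha,E}\le36\,\E R_{\alpha,E}.
\]
The same holds for $\eta$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:2p}
\big\||\xi|_{\alpha,p}\big\|_{2p}\le6\sqrt p\,\|\rho_{\alpha,p}\|_{2p}.
\end{equation}
Assume that the right side is finite. For $I\in\D$ with left endpoint $s(I)$, put
\[
u_I=|I|^{1-\alpha p}\xi(I)^p,\qquad v_I=|I|^{1-\alpha p}\big(2\sqrt p\,\Sigma(I)\big)^p.
\]
Theorem \ref{thm:conc} with $q=p$ and $q=2p$ gives $\E(u_I-v_I|\F_{s(I)})\le0$ and $\E u_I^2\le2^p\E v_I^2$. Hence
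\[
\sum_{I\in\D_n}u_I\le\sum_{I\in\D_n}v_I+Y_n,\qquad
Y_n=\sum_{I\in\D_n}\big(u_I-v_I-\E(u_I-v_I|\F_{s(I)})\big).
\]
The summands of $Y_n$ are orthogonal, so $\sum_n\E Y_n^2\le(2^p+1)\sum_{I\in\D}\E v_I^2$. Using $\sup_nY_n\le(\sum_nY_n^2)^{1/2}$, we get
\[
\big\||\xi|_{\alpha,p}^p\big\|_2\le\big(1+\sqrt{2^p+1}\big)(2\sqrt p)^p\|\rho_{\alpha,p}\|_{2p}^p.
\]
Since $1+\sqrt{2^p+1}\le3^p$, this proves \eqref{eq:2p}.

The rest is the domination argument of Lenglart \cite{Len}. Write $R=R_{\alpha,E}$ and stop $R$ at level $\lambda$. Apply \eqref{eq:2p} and Markov's inequality to the stopped martingale, for each $p\in\PP$. This gives
\[
\P(|\xi|_{\alpha,E}>12\lambda,\ R\le\lambda)
\le\sum_{p\in\PP}4^{-p}\,\frac{\E(R\wedge\lambda)^{2p}}{\lambda^{2p}}
\le\frac{\E(R\wedge\lambda)^2}{\lambda^2}.
\]
Applied to the stopped martingale itself, this bound tends to $0$ as the threshold tends to $\infty$. So $|\xi|_{\alpha,E}<\infty$ a.s.\ on each set $\{R\le\lambda\}$. Adding $\P(R>\lambda)$ and integrating over $\lambda$ gives $\frac1{12}\E|\xi|_{\alpha,E}\le2\E R+\E R$. The proof for $\eta$ is identical.
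\end{proof}

\begin{lemma}\label{lem:rho}
The following bounds hold pathwise.
\begin{enumerate}
\item $\rho_{\alpha,p}\le3\sup_{I\in\D}|I|^{-\alpha}\Sigma(I)$ for all $p\ge1$.
\item $\rho_{1/2,p}\le3\big(\frac p{p-2}\big)^{1/4}\|\sigma\|_{L^p}$ for $p>2$.
\item $\rho_{1/2,p}\lesssim_p|\Gamma|_{1/2,p}$ for $1\le p<2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\sum_{I\in\D}|I|^2=2$.

For (2) let $\|\sigma\|_{L^p}=1$. Put $b_I=|I|^{-p/2}\Sigma(I)^p$ and $m(t)=\sup_{I\ni t}b_I$. We have $b_I\le|I|^{-1}$ by \eqref{eq:sigma}. Doob's inequality in $L^{p/2}$, applied to $\sigma^2$, gives $\int_0^1m\le(\frac p{p-2})^{p/2}$. Now (2) follows from \eqref{eq:sigma} and
\[
\sum_{I\in\D}|I|^2b_I^2\le\int_0^1\sum_{n\ge0}2^{-n}\min(m(t),2^n)^2\,dt\le4\int_0^1m(t)\,dt.
\]

For (3), use $\Sigma(I)\le\Gamma(I)\le\Gamma([0,1])\le|\Gamma|_{1/2,p}$ to get
\[
\sum_{I\in\D_n}|I|^{2-p}\Sigma(I)^{2p}\le2^{-n(1-p/2)}|\Gamma|_{1/2,p}^{2p},
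\]
and sum over $n$.
\end{proof}

The third lemma shows that a single path already controls $\sigma$.

\begin{lemma}\label{lem:lower}
Let $2<p<\infty$, and let $\gamma_p\eqsim\sqrt p$ be the $L^p$-norm of a standard Gaussian variable. Almost surely,
\[
\gamma_p\|\sigma\|_{L^p}\le|M^*|_{1/2,p}.
\]
In case \textup{(S)} we also have $|\Gamma|_{1/2,p}\le|M^*|_{1/2,p}$ a.s.
\end{lemma}

\begin{proof}
Along a subsequence of the dyadic partitions, the sums of squared increments of $M_k$ over $I$ converge a.s.\ to $[M_k](I)$, for all $k$ and all $I\in\D$. By Jensen's inequality, along this subsequence,
\[
|I|^{1-p/2}\Sigma(I)^p\le\liminf_n\sum_{J\in\D_n,\,J\subset I}|J|^{1-p/2}M^*(J)^p.
\]
Thus $\|\sigma\|_{L^p}=|\Sigma|_{1/2,p}\le|M^*|_{1/2,p}$. There is nothing to prove where the right side is infinite. By stopping, we may therefore assume that $\|\sigma\|_{L^p}$ is bounded.

Fix $d$ and let $N=(M_1,\dots,M_d)$. On an extension of $\Omega$ we have $N=\int a\,dB$, with a $d$-dimensional Brownian motion $B$ and a progressively measurable matrix process $a\in L^2(\Omega\times(0,1))$. Write $N(I)$ for the increment over $I$, and let $g$ be a standard Gaussian vector in $\R^d$. For bounded Lipschitz $\psi$,
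\[
2^{-n}\sum_{I\in\D_n}\psi(2^{n/2}N(I))\to\int_0^1\E'\psi(a(t)g)\,dt\quad\text{in }L^1(\Omega).
\]
For adapted dyadic step processes $a$ this is the law of large numbers. The general case follows by density: by the It\^o isometry, both sides are Lipschitz functions of $a$ from $L^2$ to $L^1$, uniformly in $n$.

Take $\psi(x)=\min(\max_k|x_k|^p,K)$, pass to an a.s.\ convergent subsequence, and let $K\to\infty$. We obtain
\[
|M^*|_{1/2,p}^p\ge\int_0^1\E'\max_{k\le d}|(a(t)g)_k|^p\,dt\quad\text{a.s.}
\]
The integrand is at least $\gamma_p^p\max_{k\le d}(d[M_k]/dt)^{p/2}$. In case (S) it increases with $d$ to a limit which is at least $\|f(t)\|_{\gamma(H,X)}^p$. Let $d\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:paths}]
By the definition of $\xi$ and $\eta$,
\begin{equation}\label{eq:sandwich}
|M^*|_{\alpha,E}\le\kappa|\Gamma|_{\alpha,E}+|\xi|_{\alpha,E},\qquad
\kappa^{-1}|\Gamma|_{\alpha,E}\le|M^*|_{\alpha,E}+|\eta|_{\alpha,E}.
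\end{equation}
For $E$ as in (1), Lemmas \ref{lem:rho}(2), \ref{lem:lower} and \ref{lem:dyadic} give, almost surely,
\begin{equation}\label{eq:chain}
R_{1/2,E}\lesssim\sup_{p\in\PP}w(p)\sqrt p\,\|\sigma\|_{L^p}\lesssim|M^*|_{1/2,E}\eqsim\|M\|_{B^{1/2}_{E,\infty}}.
\end{equation}
The constants depend only on a lower bound for $\min\PP-2$. So $R_{1/2,E}$ is finite whenever either side of the equivalence in (1) holds. Part (1) now follows from \eqref{eq:sandwich} and Lemma \ref{lem:sup}. In case (S), Lemma \ref{lem:lower} replaces the second inequality in \eqref{eq:sandwich}.

For $p>2$, part (2) follows from (1), because $\|\sigma\|_{L^p}\le|\Gamma|_{1/2,p}$. For $1\le p<2$, the implication ``$\Leftarrow$'' follows from \eqref{eq:sandwich} and Lemmas \ref{lem:rho}(3), \ref{lem:sup} and \ref{lem:dyadic}.

It remains to prove ``$\Rightarrow$'' for $1<p<2$. In case (S) we always have $|\Gamma|_{1/2,p}\le|\Gamma|_{1/2,2}=\Gamma([0,1])<\infty$. In the other cases it suffices to show that
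\[
G_h=h^{-p/2}\int_0^{1-h}\Gamma([t,t+h])^p\,dt
\]
is bounded over dyadic $h$. Indeed, if $I\in\D_n$ contains neither $0$ nor $1$ and $h=2|I|$, then $I\subset[t,t+h]$ for a set of $t\in[0,1-h]$ of measure $|I|$. The remaining intervals of $\D_n$ contribute at most $2\Gamma([0,1])^p$.

In case (G), suppose that $\|M\|_{1/2,p}<\infty$ with positive probability. The zero--one law and Fernique's theorem give $\E\|M\|_{1/2,p}^p<\infty$. By the equivalence of Gaussian moments, $G_h\lesssim\E\|M\|_{1/2,p}^p$.

In case (U), stop $M$ when the adapted, nondecreasing, left-continuous process
\[
t\mapsto\sup_{s\le t}\|M(s)\|+\sup_{0<h<t}h^{-1/2}\|\Delta_hM\|_{L^p(0,t-h;X)}
\]
exceeds $\lambda$. The stopped martingale satisfies $\|\Delta_hM^\tau\|_{L^p}\le\lambda h^{1/2}+2\lambda h^{1/p}\le3\lambda h^{1/2}$. So we may assume that $M$ and $\|M\|_{1/2,p}$ are bounded by a constant. By \eqref{eq:Yar} and Doob's inequality, there is a constant $C$ such that
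\[
\zeta_t=\Gamma([t,t+h])^p-C\|\Delta_hM(t)\|^p
\]
satisfies $\E(\zeta_t|\F_t)\le0$. For the same reasons,
\[
\E\zeta_t^2\lesssim\E\|\Delta_hM(t)\|^{2p}\lesssim\E\|\Delta_hM(t)\|^p.
\]
Write $\int_0^{1-h}\zeta_t\,dt=\int_0^h\sum_j\zeta_{t+jh}\,dt$. Jensen's inequality and orthogonality of the centered summands give
\[
\E\big(G_h-C\|M\|_{1/2,p}^p\big)_+^2\le h^{1-p}\int_0^{1-h}\E\zeta_t^2\,dt\lesssim h^{1-p/2}.
\]
This is summable over dyadic $h$, so $G_h$ is a.s.\ bounded.
\end{proof}

\section{Moment estimates for martingales in Besov spaces}\label{sec:moment}

\begin{theorem}\label{thm:moment}
Let $M$ be admissible and let $1\le r<\infty$.
\begin{enumerate}
\item For $E=\Phi_\beta$ and for $E=p\in(2,\infty)$,
\[
r^{-1/2}\|\Lambda_E\|_r\lesssim\big\|\|M\|_{B^{1/2}_{E,\infty}}\big\|_r\lesssim r^{1/2}\|\Lambda_E\|_r.
\]
The constants depend only on $\kappa$ and, if $E=p$, on a lower bound for $p-2$.
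\item For $0<\alpha\le1/2$,
\[
\big\|\|M\|_{B^\alpha_{\Phi_2,\infty}}\big\|_r\lesssim_\kappa
\big\||\Gamma|_{\alpha,\Phi_2}\big\|_r+\sqrt r\,\Big\|\sup_{I\in\D}|I|^{-\alpha}\Sigma(I)\Big\|_r.
\]
Moreover, $M\in B^\alpha_{\Phi_2,\infty}$ a.s.\ on the set where both random variables on the right are finite.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E$ be as in (1), let $0<\alpha\le1/2$, and write $R=R_{\alpha,E}$. Suppose that $|\Gamma|_{\alpha,E}+R<\infty$ a.s., and put
\[
A=|M^*|_{\alpha,E}-\kappa|\Gamma|_{\alpha,E}-36R,\qquad
A'=\kappa^{-1}|\Gamma|_{\alpha,E}-|M^*|_{\alpha,E}-36R.
\]
We claim that
\begin{equation}\label{eq:AA}
\|A_+\|_r\le2\sqrt r\,\|R\|_r,
\end{equation}
and that the same holds for $A'$ in cases (G) and (U).

By stopping, we may assume that $|\Gamma|_{\alpha,E}+R$ is bounded. By \eqref{eq:sandwich} and Lemma \ref{lem:sup}, $A$ and $A'$ are then integrable, with $\E A\le0$ and $\E A'\le0$. Define
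\[
S_t=\sup_{p\in\PP}\,\sup_{I\in\D}\,w(p)|I|^{1/p-\alpha}\Sigma(I\cap[0,t]),
\]
so that $S_1\le R$. Let $Z$ be a density and let $\wt M$ be as in Lemma \ref{lem:girsanov}. Lemma \ref{lem:entropy}(1), applied to $N=w(p)|I|^{1/p-\alpha}\int\one_I\,dM_k$, gives
\[
w(p)|I|^{1/p-\alpha}\,|M^*(I)-\wt M^*(I)|\le(2S_1V(I))^{1/2}.
\]
Since $p\ge2$ and $\sum_{I\in\D_n}V(I)=V$, it follows that
\[
\big||M^*|_{\alpha,E}-|\wt M^*|_{\alpha,E}\big|\le(2S_1V)^{1/2}.
\]
The inequalities $\E A\le0$ and $\E A'\le0$ also hold for $\wt M$ under $\Q$, with the same $\Gamma$ and $R$. Thus $A$ and $A'$ satisfy the hypothesis of Lemma \ref{lem:entropy}(2), and the claim follows.

The upper bound in (1) follows from \eqref{eq:AA} and \eqref{eq:chain}. For the lower bound we may assume $M\in B^{1/2}_{E,\infty}$ a.s., so that $\Lambda_E<\infty$ a.s.\ by Theorem \ref{thm:paths}. The part of $\Lambda_E$ containing $\sigma$ is controlled by \eqref{eq:chain}. In cases (G) and (U), the claim for $A'$ and \eqref{eq:chain} give
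\[
\kappa^{-1}\big\||\Gamma|_{1/2,E}\big\|_r\le\big\||M^*|_{1/2,E}\big\|_r+38\sqrt r\,\|R\|_r
\lesssim\sqrt r\,\big\|\|M\|_{B^{1/2}_{E,\infty}}\big\|_r.
\]
In case (S) we use Lemma \ref{lem:lower} instead.

For (2), Lemma \ref{lem:rho}(1) gives $R_{\alpha,\Phi_2}\le3\sup_I|I|^{-\alpha}\Sigma(I)$. Apply \eqref{eq:AA} and Lemma \ref{lem:dyadic}. The last assertion follows from \eqref{eq:sandwich} and Lemma \ref{lem:sup}.
\end{proof}

\begin{remark}
For a Brownian motion, $\Gamma(I)=|I|^{1/2}\|W(1)\|_2$ and $\sigma$ is the weak variance of $W(1)$. Hence $\Lambda_{\Phi_2}\eqsim\E\|W(1)\|$ and, by Gaussian concentration, $\Lambda_p\eqsim\|W(1)\|_p$. So part (1) contains \eqref{eq:HV}; the range $p<4$ follows easily from $p=4$.

In case (S), with $\alpha=\frac12-\frac1q$ and $2<q\le\infty$, part (2) gives
\[
\big\|\|M\|_{B^\alpha_{\Phi_2,\infty}}\big\|_r\lesssim_X\sqrt r\,\|f\|_{L^r(\Omega;L^q(0,1;\gamma(H,X)))}.
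\]
This removes the logarithmic loss in \cite[Theorem 3.2(vi)]{OV}. In case (U), part (2) is the analogue of that theorem which is asked for in \cite{OV}.
\end{remark}

The passage to stochastic convolutions is deterministic.

\begin{corollary}
Let $A$ generate an analytic $C_0$-semigroup $T$ on $X$. The upper bounds for $M$ in $B^\alpha_{\Phi_2,\infty}$ in Theorem \ref{thm:moment}, with constants depending also on $A$ and $\alpha$, hold for the solution of $u(t)=A\int_0^tu(s)\,ds+M(t)$. The same is true of the almost sure assertion in part \textup{(2)}.
\end{corollary}

\begin{proof}
The bounds were proved for $|M^*|_{\alpha,\Phi_2}$. Fix a path for which this is finite, and extend it to $\R$ by its boundary values. As in Lemma \ref{lem:dyadic}, $\|\Delta_hM\|_{L^p(\R;X)}\lesssim h^\alpha|M^*|_{\alpha,p}$ for $0<h\le2$.

Choose $\chi\in C_c^\infty(\frac12,2)$ with $\sum_{j\ge0}\chi(2^jt)=1$ on $(0,1]$, and put $K_j=(\chi(2^j\cdot)T)'$. Both $K_j$ and $K_j'$ have integral zero and support in $[0,2^{1-j}]$. By analyticity, $\|K_j\|_{L^1}+2^{-j}\|K_j'\|_{L^1}\lesssim1$. Therefore
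\[
\|K_j*M\|_{L^p}+2^{-j}\|(K_j*M)'\|_{L^p}\lesssim2^{-j\alpha}|M^*|_{\alpha,p},
\]
uniformly in $p$. Summing over $j$ shows that $u=\sum_jK_j*M$ satisfies $\|u\|_{B^\alpha_{p,\infty}}\lesssim|M^*|_{\alpha,p}$. The series converges uniformly, since the path is H\"older continuous.

To see that $u$ is the solution, let $\theta_J=\sum_{j\le J}\chi(2^j\cdot)$. The partial sums $u_J$ satisfy $A\int_0^tu_J=u_J(t)-(\theta_J'T)*M(t)$, and $(\theta_J'T)*M(t)\to M(t)$ for $t\le1$. Now use that $A$ is closed.
\end{proof}

\section{The limits of the criterion}\label{sec:limits}

For a real martingale, $|\Gamma|_{1/2,2}=[M]_1^{1/2}$ is always finite. The following consequence of an example of Monroe therefore shows that $p=2$ must be excluded in Theorem \ref{thm:paths}(2).

\begin{example}
There is a bounded real continuous martingale $M$ with $M\notin B^{1/2}_{2,\infty}$ a.s.
\end{example}

\begin{proof}
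Monroe \cite{Mon} constructed a continuous martingale $N$ and increasing partitions $\pi_\nu$ of $[0,1]$ for which the sums $s_\nu$ of squared increments are unbounded, on an event of probability $\delta>0$. After stopping, and decreasing $\delta$, we may assume that $N$ is bounded and $N(0)=0$. Given $m$, choose $n$ with $\P(\max_{\nu\le n}s_\nu>8^m)>\delta/2$.

We change time deterministically. Choose $h_1\gg\dots\gg h_n$. Insert a pause of length $h_\nu$ at each point of $\pi_\nu\setminus\pi_{\nu-1}$, where $\pi_0=\emptyset$, and run the original clock in total time $h_n/4$. We can arrange that everything takes time at most $2^{-m}$. We can also arrange that each cell of $\pi_\nu$ is traversed in time at most $h_\nu/2$, between pauses of length at least $h_\nu$. The resulting martingale $N_m$ satisfies
\[
h_\nu^{-1}\int|\Delta_{h_\nu}N_m|^2\,dt\ge s_\nu/2,\qquad\nu\le n.
\]
Let $M$ have the increments of independent martingales $2^{-m}N_m$ on consecutive intervals of length $2^{-m}$, $m\ge1$. By the Borel--Cantelli lemma, a.s.\ $\|M\|_{1/2,2}^2\ge2^{m-1}$ for infinitely many $m$.
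\end{proof}

Next we show that the sufficient condition in Theorem \ref{thm:moment}(2) cannot be turned into a criterion when $\alpha<1/2$.

\begin{example}
Let $0<\alpha<1/2$. There are real continuous martingales $M$ and $\bar M$ with $[M]=[\bar M]$ such that, almost surely, $\bar M\in B^\alpha_{\Phi_2,\infty}$ and $M\notin B^\alpha_{\Phi_2,\infty}$.
\end{example}

\begin{proof}
Let $B$ and $\bar B$ be independent Brownian motions. Fix an integer $N$ and a small $\e>0$, and put $v_j=\e4^{j-N}$ for $1\le j\le N$. We define a step process $f$ adapted to $B$, and set $Y=\int f\,dB$ and $\bar Y=\int f\,d\bar B$.

A \emph{trial} consists of $N$ consecutive unit intervals. On the $j$-th of them, $f=v_j^{1/2}$ if $Y$ increased by at least $1$ on each earlier interval of the trial, and $f=0$ otherwise. For small $\e$ we have $q_j:=\P(v_j^{1/2}B(1)\ge1)\ge e^{-1/v_j}$. With probability $\pi=q_1\cdots q_N$ all steps succeed, and then $Y$ increases by at least $N$. Step $j$ is run with probability $q_1\cdots q_{j-1}\le\pi e^{2/v_j}$. We perform $K=\lceil N/\pi\rceil$ trials. At least one succeeds with probability at least $1-e^{-N}$.

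Condition on $B$, and let $j$ be the last step run in a given trial. The $\alpha$-H\"older seminorm of $\bar Y$ on that trial is at most $v_j^{1/2}\sum_{i\le j}2^{i-j}\zeta_i$, where the $\zeta_i$ are H\"older seminorms of $\bar B$ on unit intervals. By Fernique's theorem there is $C=C_\alpha$ such that this exceeds $C$ with conditional probability at most $2e^{-3/v_j}$. The probability that this happens in some trial is at most
\[
K\sum_{j=1}^N\pi e^{2/v_j}\,2e^{-3/v_j}\le4N^2e^{-1/\e}\le e^{-N},
\]
if $\e$ is small enough. We separate the trials by pauses of length $\ell$, where $\ell^\alpha\ge KN^\alpha$. Outside the exceptional event, the H\"older seminorm of $\bar Y$ on the whole time interval $[0,T]$ is then at most $C$.

Now let $\delta$ be small and $\lambda=\delta^\alpha(\log\frac1\delta)^{1/2}$. Put $F=\lambda Y(\cdot/\delta)$ and $\bar F=\lambda\bar Y(\cdot/\delta)$, extended by their boundary values. Outside the exceptional event,
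\[
\|\Delta_h\bar F\|_{L^p(\R)}\le C\lambda\min(h/\delta,T)^\alpha(h+T\delta)^{1/p}.
\]
We distinguish $h\le\delta^{1/2}$ and $h>\delta^{1/2}$, and in the first case use
\[
p^{-1/2}\delta^{1/(2p)}\le(\log\tfrac1\delta)^{-1/2}.
\]
It follows that, for small $\delta$, every translate of $\bar F$ has $B^\alpha_{\Phi_2,\infty}$-norm $\lesssim C$. On the other hand, if a trial succeeds, then $F$ has an increment of at least $N^{1-\alpha}h^\alpha(\log\frac1h)^{1/2}$ over an interval of length $h=N\delta$.

Take independent such pairs with $N=2^m$, choosing $\delta$ so small that also $T\delta\le2^{-m}$ and $\lambda^2T\le1$. Multiply them by $m^{-2}$ and run them on consecutive intervals of length $2^{-m}$. This defines $M$ and $\bar M$. By the Borel--Cantelli lemma, the series for $\bar M$ converges a.s.\ in $B^\alpha_{\Phi_2,\infty}$, while the modulus of continuity of $M$ is a.s.\ not $O(h^\alpha(\log\frac1h)^{1/2})$. Every continuous function in $B^\alpha_{\Phi_2,\infty}$ has this modulus; see \cite[Section 2.4]{OV}.
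\end{proof}

Finally, random covariations require some assumption on $X$. The following tree martingale is a version of Garling's example \cite{Gar}.

\begin{example}
The upper bound in \eqref{eq:main} fails in $c_0$.
\end{example}

\begin{proof}
Let $X=\ell^\infty(\{-1,1\}^N)$, which embeds isometrically in $c_0$. Let $\delta_j$ be the sign of the increment of a real Brownian motion $B$ over $I_j=(\frac{j-1}N,\frac jN]$. For $t\in I_j$ and $\e\in\{-1,1\}^N$, put $f(t)(\e)=\e_j$ if $\e_i=\delta_i$ for all $i<j$, and $f(t)(\e)=0$ otherwise. Let $M=\int f\,dB$. The coordinate $\e=(\delta_j)$ shows that $\E\|M(1)\|\gtrsim\sqrt N$, so $\E\|M\|_{B^{1/2}_{\Phi_2,\infty}}\gtrsim\sqrt N$ by Lemma \ref{lem:dyadic}.

Let $B'$ be an independent Brownian motion. Every coordinate of $\int_If\,dB'$ is bounded in absolute value by $3\sup_t|\int_{I\cap[0,t]}\sum_j\delta_j\one_{I_j}\,dB'|$. Doob's inequality gives $\Gamma(I)\le6|I|^{1/2}$. So the right side of \eqref{eq:main} is bounded independently of $N$.
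\end{proof}

\begin{thebibliography}{99}

\bibitem{CK} E. Carlen and P. Kr\'ee, \emph{$L^p$ estimates on iterated stochastic integrals}, Ann. Probab. \textbf{19} (1991), 354--368.

\bibitem{Cie} Z. Ciesielski, \emph{Orlicz spaces, spline systems, and Brownian motion}, Constr. Approx. \textbf{9} (1993), 191--208.

\bibitem{CV} S. Cox and M. Veraar, \emph{Vector-valued decoupling and the Burkholder--Davis--Gundy inequality}, Illinois J. Math. \textbf{55} (2011), 343--375.

\bibitem{Dav} B. Davis, \emph{On the $L^p$ norms of stochastic integrals and other martingales}, Duke Math. J. \textbf{43} (1976), 697--704.

\bibitem{DGW} H. Djellout, A. Guillin and L. Wu, \emph{Transportation cost-information inequalities and applications to random dynamical systems and diffusions}, Ann. Probab. \textbf{32} (2004), 2702--2732.

\bibitem{FU} D. Feyel and A. S. \"Ust\"unel, \emph{Measure transport on Wiener space and the Girsanov theorem}, C. R. Math. Acad. Sci. Paris \textbf{334} (2002), 1025--1028.

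\bibitem{FS} P. Friz and B. Seeger, \emph{Besov rough path analysis}, with an appendix by P. Zorin-Kranich, arXiv:2105.05978.

\bibitem{Gar} D. J. H. Garling, \emph{Random martingale transform inequalities}, Probability in Banach Spaces 6, Birkh\"auser, 1990.

\bibitem{HV} T. Hyt\"onen and M. Veraar, \emph{On Besov regularity of Brownian motions in infinite dimensions}, Probab. Math. Statist. \textbf{28} (2008), 143--162; arXiv:0801.2959.

\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem{KSV} H. Kempka, C. Schneider and J. Vyb\'iral, \emph{Path regularity of Brownian motion and Brownian sheet}, arXiv:2202.10114.

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{Len} E. Lenglart, \emph{Relation de domination entre deux processus}, Ann. Inst. H. Poincar\'e Sect. B \textbf{13} (1977), 171--179.

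\bibitem{Mies} F. Mies, \emph{Besov--Orlicz moduli of Brownian motion and polygonal partial sum processes}, arXiv:2603.25966.

\bibitem{Mon} I. Monroe, \emph{Almost sure convergence of the quadratic variation of martingales: a counterexample}, Ann. Probab. \textbf{4} (1976), 133--138.

\bibitem{OSK} M. Ondrej\'at, P. \v Simon and M. Kupsa, \emph{Support of solutions of stochastic differential equations in exponential Besov--Orlicz spaces}, Stoch. Anal. Appl. \textbf{36} (2018), 1037--1052.

\bibitem{OV} M. Ondrej\'at and M. Veraar, \emph{On temporal regularity of stochastic convolutions in $2$-smooth Banach spaces}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020), 1792--1808; arXiv:1901.01018.

\bibitem{RS} A. Rakhlin and K. Sridharan, \emph{On equivalence of martingale tail bounds and deterministic regret inequalities}, Proceedings of COLT, 2017.

\bibitem{Roy} B. Roynette, \emph{Mouvement brownien et espaces de Besov}, Stochastics Stochastics Rep. \textbf{43} (1993), 221--260.

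\bibitem{Sei} J. Seidler, \emph{Exponential estimates for stochastic convolutions in $2$-smooth Banach spaces}, Electron. J. Probab. \textbf{15} (2010), 1556--1573.

\bibitem{Yar} I. Yaroslavtsev, \emph{Burkholder--Davis--Gundy inequalities in UMD Banach spaces}, Comm. Math. Phys. \textbf{379} (2020), 417--459.

\end{thebibliography}

\end{document}
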